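\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kempe equivalence of $(\Delta+1)$-edge-colourings\\ in triangle-free and subquartic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if no vertex of maximum degree $\Delta$ lies in a triangle, then all $(\Delta+1)$-edge-colourings of a graph are Kempe equivalent. For $\Delta=4$ no assumption on triangles is needed, and $K_5$ is the only connected exception. Both results apply to class 2 graphs, for which these colourings are optimal.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with maximum degree $\Delta$. A \emph{$k$-edge-colouring} of $G$ gives each edge one of $k$ colours, with adjacent edges coloured differently. Exchanging two colours on one component of the subgraph that they span is a \emph{Kempe change}, and colourings joined by a sequence of such changes are \emph{Kempe equivalent}. We write $\kappa_E(G,k)$ for the number of equivalence classes. By Vizing's Theorem \cite{Vi}, the chromatic index $\chi'(G)$ is $\Delta$ or $\Delta+1$, and $G$ is called \emph{class 1} or \emph{class 2} accordingly.

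Mohar \cite{Mo} proved that $\kappa_E(G,k)=1$ for $k\ge\chi'(G)+2$, and raised the question of whether $\Delta+1$ colours suffice. McDonald, Mohar and Scheide settled the subcubic case.

\begin{theorem}[\cite{MMS}]
If $\Delta\le3$, then $\kappa_E(G,\Delta+1)=1$.
\end{theorem}

They also showed that $\kappa_E(K_5,5)=6$, and that infinitely many complete graphs of odd order are counterexamples (see also \cite{KMOW}). Later work turned to $\chi'(G)+1$ colours. Asratian and Casselgren \cite{AC} treated $\Delta=4$, Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni \cite{B} treated triangle-free graphs, and Narboni treated all graphs.

\begin{theorem}[\cite{Na}]\label{thm:narboni}
Every graph satisfies $\kappa_E(G,\chi'(G)+1)=1$.
\end{theorem}

This answers the question for class 1 graphs, but for class 2 graphs it needs $\Delta+2$ colours. Our main result saves the last colour when no vertex of maximum degree lies in a triangle.

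\begin{theorem}\label{thm:main}
If every vertex of $G$ has degree at most $k-1$, and every vertex lying in a triangle has degree at most $k-2$, then $\kappa_E(G,k)=1$. In particular, $\kappa_E(G,\Delta+1)=1$ for every triangle-free graph.
\end{theorem}

Triangle-free class 2 graphs exist for every $\Delta\ge2$: subdivide one edge of $K_{\Delta,\Delta}$. The bound $\Delta+1$ cannot be lowered even for class 1 graphs, since $\kappa_E(K_{5,5},5)>1$ \cite{MMS}. Taking $k=\Delta+2$ also gives a new proof that $\kappa_E(G,\Delta+2)=1$ for all graphs.

For subquartic graphs we obtain a complete answer.

\begin{theorem}\label{thm:four}
If $\Delta\le4$, then $\kappa_E(G,5)=1$ if and only if no component of $G$ is $K_5$.
\end{theorem}

These results suggest the following analogue of Brooks' Theorem.

\begin{conjecture}
If $G$ is connected and is not a complete graph of odd order, then $\kappa_E(G,\Delta+1)=1$.
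\end{conjecture}

We have not proved this in full. It remains open for class 2 graphs with $\Delta\ge5$ that have a vertex of maximum degree in a triangle.

The proofs in \cite{AC,B,Na} remove one perfect matching at a time, which is not possible in general here. We instead delete one edge and lift a sequence of Kempe changes from the smaller graph, in the spirit of \cite{LM,MMS}. The intermediate colourings need not extend to $G$, and our task is to show that different ways of repairing them lead to the same Kempe class. The routes used below are Vizing's fans, organized as in \cite{B}. Lemma \ref{lem:vertex} is a version of the cycle inversion lemma that Narboni \cite{Na} proves for regular class 1 graphs, and its proof begins with the saturation and tightness arguments of \cite{B,Na}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $G$ and $k$ as in Theorem \ref{thm:main}. Attach $k-\deg(v)$ half-edges, called \emph{stubs}, to each vertex $v$. From now on a \emph{colouring} colours the edges and stubs so that each colour appears exactly once at each vertex. An \emph{$(a,b)$-chain} is a component formed by the colours $a$ and $b$. It is either a cycle or a path between two stubs, possibly with no edges. \emph{Switching} a chain exchanges its colours. A switch acts on the edges trivially or as a Kempe change, so it suffices to show that all colourings are equivalent under switches. Two colourings are \emph{$(a,b)$-related} if one is obtained from the other by switching some $(a,b)$-chains.

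At each vertex $v$ choose stubs $s_0(v)$ and $s_1(v)$, distinct if $v$ lies in a triangle. A \emph{centre} is a pair $X=(x,i)$ with $x\in V(G)$ and $i\in\{0,1\}$. For a neighbour $u$ of $x$ we write $U=(u,1-i)$, and likewise for other letters. Form $G_X$ by deleting $x$ and its stubs, leaving each edge $xy$ as a stub at $y$. This stub and $s_i(y)$ are the \emph{$X$-ends} at $y$, and we regard them as interchangeable. The hypothesis on triangles is used only through the following fact.
\begin{equation}\tag{$*$}\label{star}
\text{If $xu$ and $uw$ are distinct edges, then $s_{1-i}(w)$ is not an $X$-end.}
\end{equation}

For a colouring $c$ of $G_X$, let $H(c)$ be the multigraph on the $k$ colours in which each neighbour $y$ of $x$ is an edge, joining the colours of the two $X$-ends at $y$. Call a multigraph \emph{sparse} if each component has at most one cycle, and call a colour \emph{free} if its component is a tree. As $H(c)$ has fewer than $k$ edges, it has a free colour.

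A multigraph is sparse if and only if we can choose a \emph{head} end on each edge so that the heads have distinct colours. The other ends are \emph{tails}, and the colours with no head are \emph{roots}. A tree component has one root, which may be prescribed and determines its heads. Any other component has no root and two choices of heads, which differ by \emph{reversing} its cycle. The \emph{route} of a colour $\gamma$ starts at $\gamma$ and follows edges from head to tail until it reaches a root or repeats a colour. It reaches a root exactly when $\gamma$ is free. Otherwise the repeated colour is the \emph{entry} of $\gamma$. The entry does not depend on the choice of heads.

A colouring $\alpha$ of $G$ restricts to a colouring $\alpha_X$ of $G_X$, which it \emph{extends}. It determines heads $xy$ and tails $s_i(y)$, and the roots are the colours of the stubs at $x$. Thus $c$ has an extension if and only if $H(c)$ is sparse, in which case we call $c$ \emph{good}. If a route ends at a root and its last edge is $y$, then $s_i(y)$, $xy$ and a stub at $x$ form a chain. Switching such chains in turn moves the root back along the route without changing $\alpha_X$. We call this \emph{rerooting}. It shows that two extensions of $c$ with the same heads on every cycle are equivalent.

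For a neighbour $u$ of $x$, let $J_u=H(\alpha_U)-x$, with the heads given by $\alpha$. Its roots are the colours of $xu$ and of the stubs at $u$.

\begin{lemma}\label{lem:lift}
Let $\alpha$ extend $c$, let $t$ be free in $H(c)$, and let $c'$ be $(t,\gamma)$-related to $c$. Then $\alpha$ is equivalent to an extension of $c'$ that has $t$ or $\gamma$ as a root and has the same heads outside the components of $t$ and $\gamma$.
\end{lemma}

\begin{proof}
Make $t$ a root. Distinct $(t,\gamma)$-chains of $G_X$ then lie in distinct chains of $G$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $J$ be a sparse spanning subgraph of $H(c)$, let $t$ be free in $J$, let $C$ be a cycle of $J$ through $\beta$, and let $h$ be an $X$-end of colour $\beta$. After any $(t,\beta)$-switches, $J$ is still sparse. If $h$ and the two ends of $C$ that had colour $\beta$ no longer all have the same colour, then the colour of $h$ is free in $J$.
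\end{lemma}

\begin{proof}
Identifying $t$ and $\beta$ gives a sparse multigraph that the switches do not alter. So, afterwards, any cycle in the components of $t$ and $\beta$, and any path from $t$ to $\beta$, has the edge set of $C$. If the two ends of $C$ differ in colour, there is no such cycle. If they agree, there is no such path, and the other of the two colours is free.
\end{proof}

Suppose that $H(c)-u$ is sparse, and that the colour of an end $h$ of $u$ is not free in $H(c)-u$ and has entry $\beta$. The \emph{fork} of $h$ consists of three ends of colour $\beta$: the two on the cycle, and the one by which the route first arrives ($h$ itself, if $h$ has colour $\beta$). Three ends cannot lie on one chain. So, for any $t$ free in $H(c)-u$, some $(t,\beta)$-related colouring \emph{splits} the fork, meaning that it uses both colours on it. By Lemma \ref{lem:split}, any such colouring makes the colour of $h$ free in $H-u$. It is therefore good, whatever the colour of the other end of $u$.

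\begin{lemma}\label{lem:route}
Let $\alpha$ be a colouring of $G$, let $u$ be a neighbour of $x$, and let $A$ be a set of colours containing neither $t=\alpha(s_{1-i}(x))$ nor $\eps=\alpha(s_i(u))$. By switching at most two chains, each avoiding $x$ and using $t$ and a colour outside $A$, we can make the route of $t$ in $J_u$ meet $A$ or end at a root.
\end{lemma}

\begin{proof}
Suppose that the route does neither, and let $\eta$ be its entry. If $\eta\ne t$, the route has two tails of colour $\eta$, and at least one of them lies on a $(t,\eta)$-chain avoiding $x$. Switch that chain. The two segments of the route now start at $t$ and $\eta$ in some order, and at least one ends at $t$. So we may assume that $t$ lies on a cycle.

If the $(t,\eps)$-chain from $s_i(u)$ avoids $x$, switching it makes $t$ a root. Otherwise it ends at $s_{1-i}(x)$, and the $(t,\eps)$-chain from the cycle's tail of colour $t$ avoids both $x$ and $u$. Switching that chain makes the route end at the root $\eps$.
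\end{proof}

\begin{lemma}\label{lem:vertex}
All extensions of a good colouring of $G_X$ are equivalent.
\end{lemma}

\begin{proof}
Otherwise there are inequivalent colourings $\alpha,\alpha'$ that differ only by reversing a cycle $C$ of $H(\alpha_X)$. Choose them with $C$ shortest. We first record three facts.

(F1) \emph{If $t$ is free and $\gamma$ is on $C$, the two ends of $C$ coloured $\gamma$ lie on one $(t,\gamma)$-chain of $G_X$.} If not, make $t$ a root and switch the chain of one of these ends in both colourings. By Lemma \ref{lem:split}, the two now differ only on a tree component, so they are equivalent.

Let $u$ be an edge of $C$, say with $\alpha(xu)=2$ and $\alpha'(xu)=1$.

(F2) \emph{The two ends of $C-u$ coloured $1$ and $2$ lie on one $(1,2)$-chain of $G_X$.} If not, switch the chain containing the end coloured $1$ in both colourings. In $\alpha'$ this chain avoids $x$, while in $\alpha$ it continues through $x$ to $s_i(u)$. The results differ only by reversing $C-u$, which is now a shorter cycle.

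(F3) \emph{A chain that avoids $x$ and contains no end of $C$ may be switched in both colourings}, and this gives another counterexample with the same cycle.

Let $t=\alpha(s_{1-i}(x))$. By (F1) and (F3) we may apply Lemma \ref{lem:route}, with $A=\emptyset$, to both colourings. The route of $t$ in $J_u$ then ends at a root, and by \eqref{star} it is the same in both. If this root is not $1$ or $2$, rerooting at $u$ puts $t$ on a stub of $u$ that is not an $X$-end, contrary to (F1).

So the last tail of the route has colour $1$ or $2$. By \eqref{star} and (F2), its $(1,2)$-chain contains no end of $C$, and hence avoids $x$ and $u$. Switching it if necessary, give this tail the colour $1$ in $\alpha$ and $2$ in $\alpha'$. Now reroot at $u$ in each colouring, so that $s_i(u)$ has colour $t$. The new restrictions to $G_X$ are $(1,2)$-related. In each, $C$ has become a path ending at $t$, so $1$ and $2$ are free. The heads on all other cycles still agree, and Lemma \ref{lem:lift} shows that the two colourings are equivalent.
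\end{proof}

We write $[c]$ for the equivalence class containing the extensions of a good colouring $c$.

\begin{lemma}\label{lem:two}
If $c$ and $c'$ are good and $(a,b)$-related, then $[c]=[c']$.
\end{lemma}

\begin{proof}
Consider a counterexample. By Lemma \ref{lem:lift}, neither $a$ nor $b$ is free in either colouring. So $c$ and $c'$ have the same free colours. If $t$ is free and $\gamma\notin\{a,b\}$, making the same $(t,\gamma)$-switches in both gives another counterexample.

In an extension, the $(a,b)$-chains of $G_X$ with no head can be switched individually, and those containing the two heads can be switched together. We may therefore assume that $c$ and $c'$ differ on a single chain $P$. Then $P$ contains exactly one head in every extension of $c$ or $c'$.

We claim that \emph{$P$ has two $X$-ends}. Suppose that it has only one, at $u$, and let $h$ be the other end of $u$. The graph $H-u$ is the same for $c$ and $c'$. As $h$ is never a head, its colour is not free in $H-u$. Hence $a$ and $b$ are free in $H-u$, and the fork of $h$ has neither of these colours. Split the fork in both colourings, using a colour free in $H(c)$. This gives a counterexample in which $h$ can be a head, a contradiction.

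It follows that, in any extension of $c$ or $c'$, \emph{the chain $P'$ containing the other head also has two $X$-ends}, since switching $P$ and $P'$ together gives a counterexample differing only on $P'$.

Let $\alpha$ extend $c$, let $t=\alpha(s_{1-i}(x))$, and let $xu$ be the head on $P$, say of colour $a$. Apply Lemma \ref{lem:route} with $A=\{a,b\}$, making the same switches in $c'$. Then choose an extension $\alpha'$ of $c'$ with $\alpha'(s_{1-i}(x))=t$. Follow the route of $t$ in $J_u$ until it first reaches a root or a colour of $A$. By \eqref{star}, this walk is the same for $\alpha$ and $\alpha'$. If it stops in $A$, the $(a,b)$-chain of its last tail has at most one $X$-end, so it contains no head. Switching it if necessary, give this tail the colour $a$ in $\alpha$ and $b$ in $\alpha'$. The route now ends at a root in both colourings.

In each colouring, exchange the colours of head and tail on every edge of this route, exchange the colours of $xu$ and $s_{1-i}(x)$, and give the stubs at $u$ the remaining colours. The restriction to $G_U$ is unchanged, so by Lemma \ref{lem:vertex} the class is unchanged. Colouring the stubs at $u$ consistently, we obtain $(a,b)$-related restrictions to $G_X$. But $a$ is now a root in the first of them, a contradiction.
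\end{proof}

We now turn to colourings that do not extend. Call $c$ \emph{critical} if it is not good but $H(c)-u$ is sparse for some $u$. Its \emph{core} $B$ consists of $u$ and the routes of its two colours in $H(c)-u$. This is the unique minimal non-sparse subgraph of $H(c)$. Deleting any edge of $B$ leaves $H(c)$ sparse, with the same tree components, of which there are at least two. The \emph{branch colours} are those of degree greater than two in $B$. There are either two, of degree three, or one, of degree four. In the latter case $B$ is a \emph{figure-eight}, made of two cycles. If $B$ consists of three parallel edges, we call it a \emph{triple edge}.

A pair $\{a,b\}$ is a \emph{repair} of $c$ if some good colouring $c'$ is $(a,b)$-related to $c$. Its \emph{value} is $[c;a,b]=[c']$, which is well defined by Lemma \ref{lem:two}. For a good colouring every pair is a repair, with value $[c]$. For a critical colouring, every branch colour $\beta$ carries a fork, so $\{t,\beta\}$ is a repair for each free colour $t$.

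\begin{lemma}\label{lem:commute}
Let $c$ be critical, with a branch colour $\beta$.
\begin{enumerate}
\item[\rm(a)] Let $t,t'$ be free colours in different components, and let $\gamma\notin\{t',\beta\}$. If $c'$ is $(t,\gamma)$-related to $c$, then $[c';t',\beta]$ exists and equals $[c;t',\beta]$. In particular, if $\{t,\gamma\}$ is a repair of $c$, then $[c;t,\gamma]=[c;t',\beta]$.
\item[\rm(b)] If $[c;t,\beta]=[c;t',\beta]$ for all such $t,t'$, then $c$ has only one value.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $(t',\beta)$-switches that make $c$ good, and make them in $c'$ too. The colour $t$ stays free in the first colouring, so Lemma \ref{lem:lift} applies. For (b), switches between two free colours preserve the core, and switches between two non-free colours leave the non-free colours spanning too many edges. So every repair contains exactly one free colour, and (a) applies to those not containing $\beta$.
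\end{proof}

A \emph{state} on $XU$ is a colouring $\delta$ of the graph obtained by cutting the edge $xu$ into two stubs. These stubs replace $xu$ as an $X$-end at $u$ and as a $U$-end at $x$, so $\delta_X$, $\delta_U$ and $J_u$ are defined as before. Let $m(u)$ be the pair of colours of the $X$-ends at $u$, and $m(x)$ that of the $U$-ends at $x$. We use the following facts freely, and also with $X$ and $U$ exchanged.
\begin{itemize}
\item The state gives heads for $H(\delta_X)-u$, with both colours of $m(x)$ as roots. So $\delta_X$ is good, or is critical with $u$ in its core. Conversely, every such choice of heads and of two roots comes from a state.
\item If $m(x)$ and $m(u)$ intersect, restoring $xu$ gives a common extension of $\delta_X$ and $\delta_U$.
\item If $t\in m(x)$, every colouring $(t,\gamma)$-related to $\delta_X$ is the restriction of a state $(t,\gamma)$-related to $\delta$, as in Lemma \ref{lem:lift}.
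\end{itemize}

\begin{lemma}\label{lem:good}
If $\delta_U$ is good, then every value of $\delta_X$ equals $[\delta_U]$.
\end{lemma}

\begin{proof}
Some $t\in m(x)$ is free in $J_u$. Move its root onto an $X$-end at $u$, if it is not already on one, and reroot until this end has colour $t$. Each step switches a chain $Q$ made of this end and either another stub at $u$, or an edge $uw$ and $s_{1-i}(w)$. No step changes $\delta_U$ or the other $X$-end $h$ at $u$. By \eqref{star}, no step changes $H(\delta_X)-u$. In the last state $m(x)$ meets $m(u)$, so its restriction to $G_X$ is good, with class $[\delta_U]$.

If the colour of $h$ is free in $H-u$, all the restrictions to $G_X$ are good, and Lemma \ref{lem:two} finishes the proof. Otherwise let $\beta$ be its entry, and let $\tau$ be any colour free in $H-u$. By Lemma \ref{lem:commute}(b), it suffices to show that $[c;\tau,\beta]=[c';\tau,\beta]$ for consecutive restrictions $c,c'$.

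This is immediate if $Q$ has colours $\tau,\beta$. Otherwise $Q$ has a colour $\eta\notin\{\tau,\beta\}$. If $Q$ contains an edge, we may assume by symmetry that its two stubs have colour $\eta$ in $c$. Split the fork of $h$ by $(\tau,\beta)$-switches in $c$, obtaining $d$. Then $Q$ is still a chain, and switching it gives a colouring $d'$ that is $(\tau,\beta)$-related to $c'$. Both $d$ and $d'$ split the fork, so they are good, and $[d]=[d']$ by Lemma \ref{lem:two}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:value}
Every critical colouring has only one value.
\end{lemma}

\begin{proof}
Call $(c,t,t')$ \emph{bad} if $c$ is critical, $t$ and $t'$ are free colours in different components, and $[c;t,b]\ne[c;t',b]$ for a branch colour $b$. If there is a second branch colour $b'$, then $[c;t,b']=[c;t',b]$ and $[c;t',b']=[c;t,b]$, so the choice of $b$ is immaterial. By Lemma \ref{lem:commute}(b), we must show that there is no bad triple at any centre.

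Let $(c,t,t')$ be bad, with core $B$. For $u\in E(B)$, a \emph{state at $u$} is a state $\delta$ on $XU$ with $\delta_X=c$ and $m(x)=\{t,t'\}$.

\begin{claim}\label{cl:next}
Let $u\in E(B)$ have colours $b$ and $g$, where $b$ is a branch colour, and let $\delta$ be a state at $u$. Then $(\delta_U,b,g)$ is bad. Each branch colour of $\delta_U$ belongs to $\{t,t'\}$ and lies on a cycle of $J_u$.
\end{claim}

\begin{proof}[Proof of Claim]
By Lemma \ref{lem:good}, $\delta_U$ is critical. Let $\eta$ be one of its branch colours. For $\tau\in\{t,t'\}$, choose a $(\tau,b)$-related state $\delta^\tau$ with $\delta^\tau_X$ good. By Lemma \ref{lem:good}, every value of $\delta^\tau_U$ is $[c;\tau,b]$. If $\eta\ne\tau$, then Lemma \ref{lem:commute}(a) at $U$ gives
\[
[\delta_U;g,\eta]=[\delta^\tau_U;g,\eta]=[c;\tau,b].
\]
This cannot hold for both choices of $\tau$, so $\eta\in\{t,t'\}$. If, say, $\eta=t$, then
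\[
[\delta_U;g,t]=[c;t',b]\ne[c;t,b]=[\delta^t_U;b,t]=[\delta_U;b,t].
\]
Finally, the entries of $t$ and $t'$ in $J_u$ are branch colours. So if $t$ is not on a cycle, its entry is $t'$ and it has degree two in the core. The same holds with $t$ and $t'$ exchanged.
\end{proof}

\begin{claim}\label{cl:shape}
$B$ is a figure-eight or a triple edge.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $B$ has branch colours $b,b'$ and an edge $u$ joining $b$ to a third colour $g$. Let $\delta$ be a state at $u$. By Claim \ref{cl:next} we may assume that $t$ is a branch colour of $\delta_U$. Choose a $(g,t)$-related state $\delta'$ with $\delta'_U$ good. By Lemma \ref{lem:commute}(a), $\delta'_X$ has the two distinct values $[c;t',b]$ and $[c;t',b']$. This contradicts Lemma \ref{lem:good}.
\end{proof}

\begin{claim}\label{cl:same}
If $B$ is a figure-eight with branch colour $b$, then there is $\tau\in\{t,t'\}$ that is the only branch colour of $\delta_U$, for every edge $u$ of $B$ at $b$ and every state $\delta$ at $u$.
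\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there are edges $u_1,u_2$ at $b$ on different cycles of $B$, and states $\delta_j$ at $u_j$, such that $t_j$ is a branch colour of $(\delta_j)_{U_j}$, where $\{t_1,t_2\}=\{t,t'\}$. Let $B_j$ be the core of $(\delta_j)_{U_j}$, and choose the counterexample with $|E(B_1)|+|E(B_2)|$ least. Let $g_j$ be the second colour of $u_j$, and let $C_j$ be the cycle of $J_{u_j}$ through $t_j$.

For colourings $c^j$ that are $(t_j,g_j)$-related to $c$, let $c^{12}$ be the result of making both sets of switches. Since $\{g_j,t_j\}$ is a repair at $U_j$, Lemma \ref{lem:good} lets us choose $c^j$ with only one value. If $c^1$ could be chosen good, then $c^{12}$ would be good by Lemma \ref{lem:lift}, and
\[
[c;t_2,b]=[c^1]=[c^{12}]=[c^2;t_1,b]=[c;t_1,b].
\]
So $\{t_1,g_1\}$ is not a repair of $c$, and similarly neither is $\{t_2,g_2\}$. In $\delta_j$, the $(t_j,g_j)$-chain from $u_j$ therefore reaches $x$. In other words, the two ends of $B$ coloured $g_j$ are joined by a $(t_j,g_j)$-chain $L_j$ of $G_X$. Every other $(t_j,g_j)$-chain of $G_X$ can be switched in both states without changing $B$ or $m(x)$.

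Let $K_j\ne L_j$ be the $(t_j,g_j)$-chain containing the tail of $C_j$ coloured $t_j$. The head of that colour lies on $L_j$, so switching $K_j$ opens $C_j$ into a route from $t_j$ to the root $g_j$. Obtain $c^j$ by switching $K_j$ and, if we wish, further $(t_j,g_j)$-chains other than $L_j$. By Lemma \ref{lem:good}, $c^j$ has only one value, so
\[
[c;t_2,b]=[c^1;t_2,b]=[c^1;t_1,b]=[c^{12};t_1,b],
\]
and likewise $[c;t_1,b]=[c^{12};t_2,b]$. Hence $(c^{12},t_1,t_2)$ is bad. By Lemma \ref{lem:good}, neither $t_1$ nor $t_2$ is free in $J_{u_1}$ or $J_{u_2}$ after both sets of switches.

Suppose that $B_1$ is a triple edge, so that the opened route is $t_1,t_2,g_1$. If its head of colour $t_2$ is not on $K_2$, then $t_2$ stays free when $K_2$ is switched. If that head is on $K_2$, choose $c^2$ so that the route's tail of colour $t_2$ is switched too. Then $t_1$ stays free. Both outcomes are impossible. So, by Claims \ref{cl:next} and \ref{cl:shape} and symmetry, each $B_j$ is a figure-eight with branch colour $t_j$.

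In particular, $t_2$ is not on $C_1$. As the opened route does not survive, $g_2$ is on $C_1$, and divides this route into two segments. After both sets of switches, the second segment still leads to $g_1$. It starts at a free colour, which must be $g_2$. The first segment ends at a non-free colour, which must be $t_2$. Thus the route of $t_1$ passes through $t_2$, and $t_2$ is now a branch colour at $U_1$.

The heads of $B_1-x$ still carry all the colours of $B_1$, and its tails carry only these colours and $g_1$. So the new core uses only edges of $B_1$, and it omits the second segment. Symmetrically, the new core at $U_2$ is smaller than $B_2$ and has branch colour $t_1$. This contradicts our minimal choice.
\end{proof}

Call $t$ \emph{special} for $(c,t,t')$ if it is a branch colour of $\delta_U$ for all $u$ and $\delta$ as in Claim \ref{cl:next}. Note that $\delta$ is also a state at $x$ for the bad triple $(\delta_U,b,g)$, and that $x$ is an edge at a branch colour of $\delta_U$. So Claim \ref{cl:same} applies in both directions: if one of the two cores is a figure-eight, so is the other, and the branch colour of each is special for the other. Otherwise both cores are triple edges. In either case, one of $t,t'$ is special for $(c,t,t')$, and $b$ is special for $(\delta_U,b,g)$.

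Now choose a bad triple with a special colour $t$, a branch colour $b$, and a $(t,b)$-chain $P$ of $G_X$ containing an end of $B$, so that $P$ has as few edges as possible. Say this end belongs to $u$. Since $b$ lies on a cycle of $B-u$, there are two choices for the head of colour $b$, and one is not on $P$. Take a state $\delta$ at $u$ with this head. Then $P$ is a chain of $\delta$ avoiding $x$. As $t$ is not a root of $J_u$, the chain $P$ begins with an edge $uw$ of colour $t$. In $G_U$ this edge becomes an end of the core of $\delta_U$, and $P$ becomes a $(b,t)$-chain with one edge fewer. Since $b$ is special and $t$ is a branch colour there, this is a contradiction.
\end{proof}

Write $\lambda(c)$ for the unique value of a good or critical colouring $c$. If $\delta$ is a state on $XU$ and an edge $xz$ has a colour $\gamma\in m(u)$, we may restore $xu$ with colour $\gamma$ and cut $xz$ instead. This \emph{pivot} gives a state on $XZ$ with the same $\delta_X$ and $m(x)$. If $\delta_X$ is critical, successive pivots along the routes of the colours of $m(u)$ reach every edge of its core.

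\begin{lemma}\label{lem:sides}
Let $\delta$ be a state on $XU$.
\begin{enumerate}
\item[\rm(a)] If $\delta'$ is $(a,b)$-related to $\delta$ and $m(x)$ contains exactly one of $a,b$, then $\lambda(\delta'_X)=\lambda(\delta_X)$.
\item[\rm(b)] $\lambda(\delta_X)=\lambda(\delta_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $m(x)=\{a,t'\}$. The result is immediate if $\{a,b\}$ is a repair of $\delta_X$. Otherwise $\delta_X$ is critical, $b$ is not a branch colour, and Lemma \ref{lem:commute}(a) applies.

For (b), Lemma \ref{lem:good} lets us assume that both restrictions are critical. Then $m(x)$ and $m(u)=\{\gamma,\gamma'\}$ are disjoint. Let $t\in m(x)$, and let $\beta$ and $\eta$ be branch colours of $\delta_X$ and $\delta_U$. Choose a $(t,\beta)$-related state $\delta^1$ with $\delta^1_X$ good, and a $(\gamma,\eta)$-related state $\delta^2$ with $\delta^2_U$ good. By Lemma \ref{lem:good},
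\[
\lambda(\delta_X)=\lambda(\delta^1_U)\quad\text{and}\quad\lambda(\delta_U)=\lambda(\delta^2_X).
\]

\emph{Case 1: we can choose $\beta\in m(u)$ or $\eta\in m(x)$.} Then (a) finishes the proof.

\emph{Case 2: Case 1 fails, and we can choose $\beta\ne\eta$.} The two sets of switches use disjoint colours. Let $\delta^{12}$ be the result of both. Then $\lambda(\delta^1_U)=\lambda(\delta^{12}_U)$ by (a), and $\lambda(\delta^{12}_U)=[\delta^2_U]=\lambda(\delta_U)$.

\emph{Case 3: both cores are figure-eights with branch colour $\beta\notin m(x)\cup m(u)$.} The route of $t$ in $J_u$ has two tails of colour $\beta$. We may obtain $\delta^2$ by switching a single $(\gamma,\beta)$-chain that starts at one of them and avoids $u$. By \eqref{star}, this changes at most one tail of $H(\delta_X)-u$.

Let $B$ be the core of $\delta_X$. The route of $\gamma'$ reaches $\beta$ without meeting $\gamma$, say by the edge $z$. Pivot along it in both $\delta$ and $\delta^2$, to get $(\gamma,\beta)$-related states $\sigma,\sigma'$ on $XZ$. By Case 1 and (a),
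\[
\lambda(\delta_X)=\lambda(\sigma_Z)=\lambda(\sigma'_Z).
\]
In $\delta^2$, each of $\gamma$ and $\beta$ carries one head of $B$ and at least one further end of $B-z$. For $\gamma$ this is the end of $u$, and for $\beta$ it is one of the two other tails. So the edges of $B$ still form a subgraph of minimum degree at least two, in which an end of $z$ has a colour of degree at least three. That colour is a branch colour of $\sigma'_X=\delta^2_X$. Case 1 or Lemma \ref{lem:good} now gives $\lambda(\sigma'_Z)=\lambda(\delta^2_X)=\lambda(\delta_U)$.
\end{proof}

We may therefore write $\lambda(\delta)$ for the common value. It is unchanged by pivots at either end of the cut edge.

\begin{lemma}\label{lem:invariant}
If $\delta$ and $\delta'$ are $(a,b)$-related states, then $\lambda(\delta)=\lambda(\delta')$.
\end{lemma}

\begin{proof}
Consider a counterexample on $XU$. All four restrictions are critical, so $m(x)$ and $m(u)$ are disjoint. By Lemma \ref{lem:sides}(a), each contains both or neither of $a,b$. Say $m(x)$ contains neither.

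We claim that the core $B$ of $\delta_X$ is a triple edge on $a,b$. Suppose first that it has a branch colour $\beta\notin\{a,b\}$. Take $t\in m(x)$, and make the same $(t,\beta)$-switches in both states so that $\delta_X$ becomes good. By Lemma \ref{lem:sides}(a) this gives another counterexample, which is impossible. So $B$ meets $\{a,b\}$. Next, because $m(u)$ contains both or neither of $a,b$, any pivot at $x$ can be made in both states, and again gives a counterexample. Hence every edge of $B$ has both or neither of its ends in $\{a,b\}$. As $B$ is connected, the claim follows. In particular, $m(u)=\{a,b\}$.

Choose such a counterexample, a colour $t\in m(x)$, and a $(t,a)$-chain $P$ of $\delta_X$ containing an end of $B$, so that $P$ has as few edges as possible. In both states we may cut any of the three edges of $B$, and choose either orientation of the other two, altering only the colours $a$ and $b$. So we may assume that $P$ starts at $u$ and avoids $x$ in $\delta$.

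As $\delta_U$ is critical, $P$ begins with an edge $uw$ of colour $t$. Pivot at $u$ in both states, cutting $uw$. We obtain a counterexample on $WU$ with $m(u)=\{a,b\}$ and $t\in m(w)$. Its core at $W$ is a triple edge on $a,b$. So $w$ has an edge of colour $a$, which is the second edge of $P$ and becomes an end of this core. The rest of $P$ is a shorter chain, contradicting our choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $|E(G)|$ that all colourings are equivalent. With no edges, we need only permute colours among the stubs at each vertex. Otherwise let $xu$ be an edge, and let $\alpha,\alpha'$ be colourings of $G$. Cutting $xu$ turns them into states $\delta,\delta'$, and $\lambda(\delta)$ and $\lambda(\delta')$ are the classes of $\alpha$ and $\alpha'$. States are exactly the colourings of $G-xu$ with its stubs, so by induction $\delta$ and $\delta'$ are joined by a sequence of switches. By Lemma \ref{lem:invariant}, $\lambda(\delta)=\lambda(\delta')$.
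\end{proof}

\section{Subquartic graphs}

Section \ref{sec:main} uses \eqref{star} only in the closing parts of the proofs of Lemmas \ref{lem:vertex} and \ref{lem:two}, in Lemma \ref{lem:good}, and in Case 3 of Lemma \ref{lem:sides}. With five colours, each of these can be handled directly.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Necessity follows from $\kappa_E(K_5,5)=6$. For sufficiency, let $k=5$, let $G$ be subquartic with no $K_5$ component, and take $s_0(v)=s_1(v)=s(v)$. These conditions on $G$ survive edge deletion. A figure-eight now has four edges, all at its branch colour, so Case 3 of Lemma \ref{lem:sides} does not occur. It remains to prove the three other lemmas.

\medskip\noindent\emph{Lemma \ref{lem:vertex}.} Keep $C$ and (F1)--(F3) from the earlier proof. Reversing a $2$-cycle is a single switch, so $C$ has length $3$ or $4$. Let $t$ be a root, and let $D$ consist of $t$ and the colours of $C$.

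(F4) \emph{Let $u$ be an edge of $C$, and let $f$ be an edge or stub of $G_X$ at $u$, other than an $X$-end, with colour in $D$. Then $f$ is an edge $uw$, and either $w$ is an edge of $C$ or $s(w)$ has a colour outside $D$.}

Suppose not, and let $s$ be the stub $f$ or $s(w)$, as appropriate. By (F1)--(F3), we may switch any chain from $s$ whose colours are consecutive on $C$, or are $t$ and a colour of $C$. At most two switches of the second kind give $f$ the colour $t$. If $f$ is an edge, switches of the first kind then give $s$ one of the colours of $u$. In either case (F1) fails at $u$. This proves (F4).

If $C$ has length $4$, then (F4) shows that $x$ and its neighbours form $K_5$. So $C$ has colours $1,2,3$. Let $\varphi$ be the colour outside $D$. If $\varphi$ is not free, it is the head of an edge whose tail has a colour $\gamma$ on $C$, and switching the $(t,\gamma)$-chain from this tail makes $\varphi$ free.

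As $C$ is odd, some $u$ on $C$ has an edge $uw$ of colour $t$ with $w$ not on $C$. Say $u$ has colours $1,2$. Its edge $uw'$ of colour $3$ also leaves $C$, since the other two members of $C$ have ends of colour $3$. By (F4), $s(w)$ and $s(w')$ have colour $\varphi$. Their $(\varphi,1)$-chains in $G_X$ contain no end of $C$, by (F1), and at least one contains no head. Switching that chain contradicts (F4).

\medskip\noindent\emph{Lemma \ref{lem:two}.} Keep $P$ and $P'$ from the earlier proof. Neither consists of the two $X$-ends at one vertex, as switching such a chain has no effect. So $x$ has four neighbours, each with exactly one end on $P\cup P'$. The free colour $t$ is isolated. Call the last two colours $\eps$ and $\varphi$.

If an edge of $H$ with an end on $P$ shares one of these colours with an edge having an end on $P'$, the two are parallel in $H(c)$ or $H(c')$. Reversing this $2$-cycle changes the number of heads on $P$, which is impossible. So, say, both edges with an end on $P$ have colour $\eps$, and the other two have colour $\varphi$. Since $c$ and $c'$ are both good, one of $P,P'$ has ends of different colours. We may assume it is $P$, since we can switch $P$ and $P'$ together in $c'$. Thus $P$ has at least two edges.

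Let $xu$ be the head on $P$ in an extension $\alpha$ of $c$, and let $uw$ be the first edge of $P$. Then $w$ is internal to $P$, so it is not a neighbour of $x$. For $\gamma\in\{\eps,\varphi\}$, the two $X$-ends coloured $\gamma$ lie on one $(t,\gamma)$-chain, since otherwise switching one of them would make $a$ or $b$ free. So at most two switches involving $t$, made in both colourings, give $s(w)$ the colour $\eps$ without changing $H$. In $\alpha$, switch the chain formed by $s(u)$, $uw$ and $s(w)$, and then switch the rest of $P$, which contains no head. The new restriction differs from $c'$ on a single chain with one $X$-end. We showed earlier that such a pair is not a counterexample.

\medskip\noindent\emph{Lemma \ref{lem:good}.} Let $c=\delta_X$ and $\Lambda=[\delta_U]$. We may assume that $m(x)=\{t,t'\}$ and $m(u)=\{\gamma,\eps\}$ are disjoint. Let $\varphi$ be the fifth colour. If $c$ is critical, it suffices to prove that $[c;t,\beta]=[c;t',\beta]=\Lambda$ for one branch colour $\beta$. Indeed, if $\varphi$ is free too, then the core is a triple edge, and Lemma \ref{lem:commute}(a) deals with the repairs containing $\varphi$.

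Call $(\tau,\mu)\in m(x)\times m(u)$ \emph{open} if the $(\tau,\mu)$-chain from $u$ avoids $x$. Switching this chain makes $m(x)$ meet $m(u)$, so an open pair has $[c;\tau,\mu]=\Lambda$.

Call $\delta$ \emph{short} if, with the colours suitably named, $t$ is a root of $J_u$ or its route is a single edge ending at $\gamma$. Then $(t,\gamma)$ is open. If $\delta$ is not short, a shortest route from $m(x)$ to a root is, say, $t,\varphi$ or $t,\varphi,\gamma$. The $(\varphi,\gamma)$-chain from its tail of colour $\varphi$ avoids $u$. Switching it gives a short state $\delta^*$, and $[\delta^*_U]=\Lambda$ by Lemma \ref{lem:two}.

We first treat critical $c$. Its core is a triple edge, a triangle with one edge doubled, or a figure-eight.

\emph{Case 1: $\delta$ is short and $\eps$ is a branch colour.} By Lemma \ref{lem:commute}(a), $[c;t',\eps]=[c;t,\gamma]=\Lambda$. We are done if $(t,\eps)$ is open, so suppose that one $(t,\eps)$-chain joins $u$ to $x$. Choose a $(t,\eps)$-related state whose restriction to $G_X$ is good. Exchanging the two colours everywhere if necessary, we may leave this chain unswitched. The new state is short, so $(t,\gamma)$ is open in it, and Lemma \ref{lem:two} gives $[c;t,\eps]=\Lambda$.

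\emph{Case 2: the core is a triangle with $\gamma\eps$ doubled.} By Case 1 we may assume that $\delta$ is not short. The same three ends of colour $\eps$ form a fork in both $c$ and $\delta^*_X$. Splitting it in the same way in both, we get $[c;\tau,\eps]=[\delta^*_X;\tau,\eps]$ for $\tau\in m(x)$ by Lemma \ref{lem:two}. Now apply Case 1 to $\delta^*$.

In the remaining cases $H(c)-u$ has a $2$-cycle through a branch colour $\mu\in m(u)$. Reversing it is a single switch.

\emph{Case 3: the reversal leaves $\delta_U$ good.} Each of $(t,\mu)$ and $(t',\mu)$ is open either before or after the reversal, since a chain of $G_X$ from $u$ cannot contain both possible heads of colour $\mu$. So both values are $\Lambda$. This case includes every triple edge, as the reversal then only exchanges tails between the roots $\gamma$ and $\eps$ of $J_u$.

\emph{Case 4: the reversal makes $\delta_U$ critical.} The $2$-cycle has colours $\mu$ and $\varphi$, and a route from $m(x)$ must end with its tail of colour $\mu$. Write $\gamma=\mu$, let this tail be $s(q')$, and let $q$ be the other edge of the $2$-cycle. As $q'$ has an end of colour $\varphi$, the edge $uq'$ has a colour in $m(x)$, say $t$. Thus $[c;t,\gamma]=\Lambda$, and it suffices to show that $c$ has only one value.

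If the core is a triangle with $\gamma\varphi$ doubled, take a state with $xq'$ cut and with the $\gamma$-end of $u$ as a tail. Case 1 applies to it.

So the core is a figure-eight at $\gamma$. We may assume that neither $(t',\gamma)$ nor $(t,\eps)$ is open, the latter by Lemma \ref{lem:commute}(a). Let $F$ be the $(t,\gamma)$-chain of $G_X$ whose only edge is $uq'$, and let $P$ be the $(t',\gamma)$-chain from $u$ to $q$. If $P$ had only one edge, we would be in Case 3. So its second vertex $w$ has an edge of colour $\gamma$ in $G_X$, and is not a neighbour of $x$.

The colour of $s(w)$ is $\eps$, $t$ or $\varphi$. Change it to $\eps$ by switching at most one chain $K$ of $G_X$, obtaining $c^*$. The edge $uq'$ lies on the $(t,\eps)$-chain joining the two $X$-ends of colour $\eps$. Hence $K$ does not alter $F$ or $P$, and it changes at most one $X$-end, between $\eps$ and $\varphi$. Each of $F$ and $P$ contains exactly two of the four ends of colour $\gamma$, so switching it makes both $c$ and $c^*$ good. By Lemma \ref{lem:two}, $[c;\tau,\gamma]=[c^*;\tau,\gamma]$ for $\tau\in\{t,t'\}$.

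If $K$ changes no $X$-end, the edge $uw$ gives a route from $t'$ to $\eps$ that survives the reversal, so Case 3 applies to $c^*$. Otherwise the core of $c^*$ is a triple edge containing $u$ or $q'$. Cut the corresponding edge at $x$, and make the $\gamma$-end of the other of these two vertices a tail. This state is short, and Case 3 applies again. So $c^*$, and hence $c$, has only one value.

Finally, suppose that $c$ is good. If $\delta$ is short, an open pair gives $[c]=\Lambda$. Otherwise $[c]$ is a value of $\delta^*_X$, and we have shown that all such values equal $\Lambda$. This proves Lemma \ref{lem:good}, and the rest of Section \ref{sec:main} now applies unchanged.
\end{proof}

\end{document}
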